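\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\tb}{\tilde b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Solution of the Stein Equation for Multivariate Self-Decomposable Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arras and Houdr\'e solved the Stein equation of a multivariate self-decomposable law without finite first moment, under moment, continuity and decay assumptions. A short and self-contained proof of their theorem is given here. The semigroup formula for the solution converges by a coupling inequality. It satisfies the equation by Fubini's theorem, the required domination being the absolute convergence of the L\'evy--Khintchine integral of the target law. Of the original assumptions only a logarithmic moment is kept, and this moment is necessary for the absolute convergence of the formula. Two further sections give short proofs of the characterization and stability theorems of the same authors.
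\end{abstract}

\section{Introduction}
Stein's method for self-decomposable laws was developed by Arras and Houdr\'e, along the lines of Barbour's generator approach \cite{Bar90}, first under a finite first moment \cite{AH1,AH2} and then without it \cite{AH3}. Stable targets have also been treated by Chen, Nourdin, Xu, Yang and Zhang \cite{CNXYZ,CNXY}, with the help of the transition densities and the self-similarity of stable processes, and by Upadhye and Barman \cite{UB} in dimension one. The main result of \cite{AH3} is its Theorem 4.1 (all numbers refer to the arXiv version of July 2019). It asserts that the usual semigroup formula defines a solution of the Stein equation whose first two derivatives are bounded by $1$ and $1/2$. Its hypotheses are non-degeneracy, a moment of order $\varepsilon>0$ for the target $X$, a uniform bound on the same moment for the laws defining the semigroup, continuity and limit conditions on the $k$-function of $X$, and three exponential estimates on integrals of this function.

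The proof in \cite{AH3} has three main parts. The first is an exponential rate of convergence to equilibrium, obtained from a smoothing inequality of \cite{AH2}, Fourier estimates and a truncation. The second is the backward equation for the semigroup, which rests on differentiating a L\'evy--Khintchine exponent. The third is a decay estimate for the generator along the semigroup, for which the jumps are cut at a level depending on time.

In the proof below, the first part is replaced by one inequality, and the other two by one application of Fubini's theorem. The point is that the L\'evy measure of $X$ is the integral, over time, of the contracted copies of the jump measure of the Stein operator. Hence, on a Fourier mode, the double integral over times and jumps which has to be controlled is, up to an explicit drift, the L\'evy--Khintchine integral of $X$ itself. No rate of ergodicity, identification of a generator, transition density or stochastic calculus is needed. The only hypothesis left is $\E\log(1+\|X\|)<+\infty$.

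Several ingredients are known. The operator, the formula for the solution, the use of Fourier inversion and the derivation of the derivative bounds come from \cite{AH2,AH3}. Formula \eqref{eq:exponent} below is the classical representation of a self-decomposable law through its background driving L\'evy process, due to Wolfe \cite{W82}, Jurek and Vervaat \cite{JV83} and Sato and Yamazato \cite{SY84} (see \cite[Section 17]{S}); it is reproved here. The coupling is the standard synchronous one, and closely related estimates for stable laws appear in \cite{CNXYZ,CNXY}. What is added is the way these facts are combined, and the removal of hypotheses which results.

The text is organized as follows. Section \ref{sec:not} fixes the notation and proves one lemma. Section \ref{sec:char} deduces from it a single characterization containing the four of \cite[Section 3]{AH3}. Section \ref{sec:stein} proves the main theorem; it uses Section \ref{sec:not} only. Section \ref{sec:poinc}, which is independent of the others, shortens the proof of the stability theorem of \cite{AH3} and sharpens its conclusion.

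\section{Notations and Preliminaries}\label{sec:not}
The Euclidean norm and inner product of $\R^d$ are written $\|\cdot\|$ and $\langle\cdot;\cdot\rangle$. For $f$ in the Schwartz space $\mathcal S(\R^d)$, let $m_f(d\xi)=(2\pi)^{-d}\big(\int f(x)e^{-i\langle\xi;x\rangle}dx\big)d\xi$. The complex measure $m_f$ has moments of all orders, and Fourier inversion reads $f(x)=\int e^{i\langle\xi;x\rangle}m_f(d\xi)$. Let $M_0(f)=\sup_x|f(x)|$, and let $M_\ell(f)$ be the supremum over $x$ of the operator norm of the $\ell$-th derivative $\mathbf D^\ell f(x)$. The class $\mathcal H_r$ consists of the $\mathcal C^r$ functions with $M_\ell(f)\le1$ for $0\le\ell\le r$. Set
\begin{align*}
\delta_uf(x)&=f(x+u)-f(x)-\langle\nabla f(x);u\rangle\one_{\|u\|\le1},\\
\kappa(\xi,u)&=e^{i\langle\xi;u\rangle}-1-i\langle\xi;u\rangle\one_{\|u\|\le1},
\end{align*}
and note that
\begin{equation}\label{eq:kappa}
|\kappa(\xi,u)|\le2(1+\|\xi\|^2)(1\wedge\|u\|^2).
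\end{equation}

In Sections \ref{sec:not}--\ref{sec:stein}, $X$ is a self-decomposable random vector without Gaussian component, in the setting of \cite{AH3} (see also \cite[Theorem 15.10]{S}). Thus its characteristic function is
\[
\varphi(\xi)=\exp\Big(i\langle b;\xi\rangle+\int_{\R^d}\kappa(\xi,u)\,\nu(du)\Big),
\]
where $b\in\R^d$, where $\int(1\wedge\|u\|^2)\nu(du)<+\infty$, and where, in polar coordinates $u=ry$,
\[
\nu(du)=\frac{k_y(r)}{r}\,dr\,\sigma(dy).
\]
Here $\sigma$ is a finite measure on $\mathbb S^{d-1}$, and $k_y(r)\ge0$ is measurable in $y$, and nonincreasing and right-continuous in $r>0$. By self-decomposability, for each $t\ge0$, $\varphi_t(\xi)=\varphi(\xi)/\varphi(e^{-t}\xi)$ is the characteristic function of a random vector $X_t$. Taking $X_t$ independent of $X$,
\begin{equation}\label{eq:SD}
e^{-t}X+X_t\ \text{ has the law of }\ X.
\end{equation}

Since $\nu(\|u\|>1)<+\infty$, $k_y(r)\to0$ as $r\to+\infty$, for $\sigma$-almost every $y$. For such $y$, the Stieltjes measure $-dk_y$ gives mass $k_y(r)$ to $(r,+\infty)$. The Stein operator of \cite{AH3} is
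\begin{equation}\label{eq:A}
\A f(x)=\langle\tb-x;\nabla f(x)\rangle+\int_{\R^d}\delta_uf(x)\,\tnu(du),
\end{equation}
where $\tnu(du)=(-dk_y(r))\,\sigma(dy)$ and
\[
\tb=b-\int_{\mathbb S^{d-1}}y\,k_y(1)\,\sigma(dy)=b-\int_{\|u\|>1}\frac{u}{\|u\|}\,\tnu(du).
\]
The next lemma shows, in particular, that $\tnu$ is a L\'evy measure. Therefore $\tb$ is well defined and, by \eqref{eq:kappa},
\[
\eta(\xi)=i\langle\tb;\xi\rangle+\int_{\R^d}\kappa(\xi,u)\,\tnu(du)
\]
is a continuous function of at most quadratic growth.

\begin{lem}\label{lem:main}
The integral $\int(1\wedge\|u\|^2)\tnu(du)$ is finite. Moreover, there is $C<+\infty$ such that, for all $\xi\in\R^d$ and all $t\ge0$,
\begin{gather}
\int_0^{+\infty}\!\!\int_{\R^d}|\kappa(e^{-s}\xi,u)|\,\tnu(du)\,ds\le C(1+\|\xi\|^2),\label{eq:dom}\\
\varphi_t(\xi)=\exp\Big(\int_0^t\eta(e^{-s}\xi)\,ds\Big).\label{eq:exponent}
\end{gather}
\end{lem}

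\begin{proof}
Let $g\ge0$ be a Borel function. By Tonelli's theorem,
\[
\int_0^{+\infty}g(ry)\,k_y(r)\frac{dr}{r}=\int_0^{+\infty}\Big(\int_0^\rho g(ry)\frac{dr}{r}\Big)(-dk_y(\rho)).
\]
Substituting $r=e^{-s}\rho$ and integrating against $\sigma$ gives
\begin{equation}\label{eq:flow}
\int_{\R^d}g(u)\,\nu(du)=\int_0^{+\infty}\!\!\int_{\R^d}g(e^{-s}u)\,\tnu(du)\,ds,
\end{equation}
which extends to $\nu$-integrable $g$. For $g(u)=1\wedge\|u\|^2$ one has $g(e^{-s}u)\ge e^{-2s}g(u)$, and so $\int g\,d\tnu\le2\int g\,d\nu<+\infty$. Next, write
\[
\kappa(e^{-s}\xi,u)=\kappa(\xi,e^{-s}u)+i\langle\xi;u\rangle\,e^{-s}\one_{1<\|u\|\le e^s},
\]
and integrate against $\tnu(du)\,ds$. By \eqref{eq:flow}, the first term gives $\int\kappa(\xi,u)\nu(du)$, and its modulus gives $\int|\kappa(\xi,u)|\nu(du)$, which is controlled by \eqref{eq:kappa}. Since $\int_0^{+\infty}e^{-s}\one_{1<\|u\|\le e^s}ds=\one_{\|u\|>1}/\|u\|$, the second term gives $i\langle b-\tb;\xi\rangle$, and its modulus gives at most $\|\xi\|\,\tnu(\|u\|>1)$. This proves \eqref{eq:dom}, as well as $\varphi(\xi)=\exp\int_0^{+\infty}\eta(e^{-s}\xi)ds$. Dividing by the same formula at $e^{-t}\xi$ yields \eqref{eq:exponent}.
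\end{proof}

\section{A Characterization of Self-Decomposable Laws}\label{sec:char}
The direct and converse halves of the Stein characterization are obtained here at the same time, with no condition on $k$. The reduction to a differential equation along rays is used in \cite{AH3} for the converse half. For related Fourier arguments on infinitesimally invariant measures, see \cite{ARW,KMS}.

\begin{prop}\label{prop:char}
A random vector $Y$ has the law of $X$ if and only if $\E\,\A f(Y)=0$ for all $f\in\mathcal S(\R^d)$.
\end{prop}

\begin{proof}
Let $\chi$ be the characteristic function of $Y$, let $f\in\mathcal S(\R^d)$ and let $f_t(x)=f(e^{-t}x)$. Since $-\langle x;\nabla f_t(x)\rangle=\partial_tf_t(x)$, Fourier inversion gives
\[
\A f_t(x)=\partial_tf_t(x)+\int\eta(e^{-t}\xi)\,e^{ie^{-t}\langle\xi;x\rangle}m_f(d\xi).
\]
Both terms are bounded and continuous in $(t,x)\in[0,+\infty)\times\R^d$. Hence, for $T>0$, $\int_0^T\E\,\A f_t(Y)\,dt=\int R_T\,dm_f$, where
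\[
R_T(\xi)=\chi(e^{-T}\xi)-\chi(\xi)+\int_0^T\eta(e^{-t}\xi)\chi(e^{-t}\xi)\,dt
\]
is continuous and of at most quadratic growth. It follows that $\E\,\A f(Y)=0$ for all $f\in\mathcal S(\R^d)$ if and only if $R_T\equiv0$ for all $T$, that is, if and only if $\partial_t[\chi(e^{-t}\xi)]=-\eta(e^{-t}\xi)\chi(e^{-t}\xi)$. By \eqref{eq:exponent}, this means that $\chi(e^{-t}\xi)\varphi_t(\xi)=\chi(\xi)$ for all $t$ and $\xi$. The last identity holds if $\chi=\varphi$, and it forces $\chi=\varphi$ on letting $t\to+\infty$.
\end{proof}

\begin{rem}
Proposition \ref{prop:char} contains \cite[Theorem 3.4]{AH3}. If $\int_{\|u\|\le1}\|u\|\nu(du)$ is finite, \eqref{eq:flow} gives $\int_{\|u\|\le1}u\,\nu(du)=\int u\,(1\vee\|u\|)^{-1}\tnu(du)$, with absolute convergence. Thus $\tb-\int_{\|u\|\le1}u\,\tnu(du)=b-\int_{\|u\|\le1}u\,\nu(du)$, and \cite[Theorem 3.3]{AH3} follows. The stable cases \cite[Theorems 3.1 and 3.2]{AH3} correspond to $k_y(r)=r^{-\alpha}$, for which $\tnu=\alpha\nu$.
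\end{rem}

\section{The Stein Equation}\label{sec:stein}
For $h$ bounded and continuous, let $P_th(x)=\E\,h(e^{-t}x+X_t)$. This is continuous in $t$, since $\varphi_t$ is. A finite moment of some order $\varepsilon>0$ implies a finite logarithmic moment, so the following statement contains \cite[Theorem 4.1]{AH3}.

\begin{thm}\label{thm:stein}
Let $X$ be a self-decomposable random vector without Gaussian component, such that $\E\log(1+\|X\|)<+\infty$. For $h\in\mathcal H_1$, the integral
\begin{equation}\label{eq:fh}
f_h(x)=-\int_0^{+\infty}\big(P_th(x)-\E\,h(X)\big)\,dt,\qquad x\in\R^d,
\end{equation}
converges absolutely, and $f_h$ is of class $\mathcal C^1$ with $M_1(f_h)\le1$. For $h\in\mathcal H_2$, $f_h$ is of class $\mathcal C^2$ with $M_2(f_h)\le1/2$. For $h\in\mathcal H_2\cap\mathcal C_c^\infty(\R^d)$ and all $x\in\R^d$, the integral in $\A f_h(x)$ converges absolutely and
\begin{equation}\label{eq:stein}
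\A f_h(x)=h(x)-\E\,h(X).
\end{equation}
\end{thm}

\begin{proof}
\textit{Step 1: existence and regularity.} By \eqref{eq:SD},
\[
|P_th(x)-\E\,h(X)|\le\E\,\big|h(e^{-t}x+X_t)-h(e^{-t}X+X_t)\big|\le\E\big(2\wedge e^{-t}\|x-X\|\big).
\]
For $a\ge0$, cutting the integral at $t=\log^+a$ shows that
\begin{equation}\label{eq:log}
\int_0^{+\infty}(2\wedge e^{-t}a)\,dt\le1+2\log^+a .
\end{equation}
Since $\E\log^+\|x-X\|<+\infty$, \eqref{eq:fh} converges absolutely. For $h\in\mathcal H_\ell$, $\ell=1,2$, the derivative $\mathbf D^\ell P_th(x)=e^{-\ell t}\,\E\,\mathbf D^\ell h(e^{-t}x+X_t)$ is continuous in $x$ and of norm at most $e^{-\ell t}$. So \eqref{eq:fh} can be differentiated under the integral sign, $f_h$ is of class $\mathcal C^\ell$, and $M_\ell(f_h)\le1/\ell$.

\textit{Step 2: the equation.} Let $h\in\mathcal H_2\cap\mathcal C_c^\infty(\R^d)$, fix $x$, and let $\Phi_t$ be the characteristic function of $e^{-t}x+X_t$. Then $|\Phi_t|\le1$, $\Phi_0(\xi)=e^{i\langle\xi;x\rangle}$, $\Phi_t(\xi)\to\varphi(\xi)$ as $t\to+\infty$ and, by \eqref{eq:exponent},
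\begin{equation}\label{eq:ode}
\partial_t\Phi_t(\xi)=\big(\eta(e^{-t}\xi)-ie^{-t}\langle x;\xi\rangle\big)\Phi_t(\xi).
\end{equation}
By Fourier inversion, $P_th(x+u)=\int e^{ie^{-t}\langle\xi;u\rangle}\Phi_t(\xi)\,m_h(d\xi)$ for all $u\in\R^d$. Together with Step 1, this gives
\begin{align*}
\nabla f_h(x)&=-\int_0^{+\infty}\!\!\int ie^{-t}\xi\,\Phi_t(\xi)\,m_h(d\xi)\,dt,\\
\delta_uf_h(x)&=-\int_0^{+\infty}\!\!\int\kappa(e^{-t}\xi,u)\,\Phi_t(\xi)\,m_h(d\xi)\,dt.
\end{align*}
Insert these two formulas in \eqref{eq:A}. By \eqref{eq:dom}, and since $\int(1+\|\xi\|^2)|m_h|(d\xi)$ is finite, the resulting integrals converge absolutely, jointly in $(u,t,\xi)$. Fubini's theorem and \eqref{eq:ode} then yield
\begin{align*}
\A f_h(x)&=-\int\!\!\int_0^{+\infty}\big(\eta(e^{-t}\xi)-ie^{-t}\langle x;\xi\rangle\big)\Phi_t(\xi)\,dt\,m_h(d\xi)\\
&=\int\big(e^{i\langle\xi;x\rangle}-\varphi(\xi)\big)\,m_h(d\xi)=h(x)-\E\,h(X).\qedhere
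\end{align*}
\end{proof}

The following complements go beyond \cite[Theorem 4.1]{AH3}.

\begin{rem}
(i) \textit{The logarithmic moment is necessary.} Let $\|\xi\|=1$, and assume that \eqref{eq:fh} converges absolutely at $x=0$ for the functions $\cos\langle\xi;\cdot\rangle$ and $\sin\langle\xi;\cdot\rangle$, which belong to $\mathcal H_2$. Then $|\varphi_t(\xi)-\varphi(\xi)|$ is integrable in $t$. Since $|\varphi_t|\ge|\varphi|>0$,
\[
|\varphi_t(\xi)-\varphi(\xi)|=|\varphi_t(\xi)|\,|1-\varphi(e^{-t}\xi)|\ge|\varphi(\xi)|\,\E\big(1-\cos(e^{-t}\langle\xi;X\rangle)\big).
\]
Moreover, $\int_0^{+\infty}(1-\cos(e^{-t}a))\,dt=\int_0^{|a|}(1-\cos s)\,ds/s\ge\log^+|a|-1$. Hence $\E\log^+|\langle\xi;X\rangle|<+\infty$. Letting $\xi$ run through an orthonormal basis gives $\E\log(1+\|X\|)<+\infty$.

(ii) \textit{No moment is needed after recentering.} For any self-decomposable $X$ as in Section \ref{sec:not} and any $h\in\mathcal H_1$, let
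\[
F_h(x)=-\int_0^{+\infty}\big(P_th(x)-P_th(0)\big)\,dt.
\]
The integrand is bounded by $e^{-t}\|x\|$. In the proof above the moment served only for the convergence of \eqref{eq:fh}, so all the other conclusions of Theorem \ref{thm:stein} hold for $F_h$, with the same proof. When $f_h$ exists, $F_h=f_h-f_h(0)$.

(iii) \textit{The equation holds for every $h\in\mathcal H_2$.} By mollifying and cutting off, choose $K<+\infty$ and $h_n\in K\mathcal H_2\cap\mathcal C_c^\infty(\R^d)$ such that $h_n\to h$ and $\nabla h_n\to\nabla h$ pointwise. By dominated convergence, $F_{h_n}\to F_h$ and $\nabla F_{h_n}\to\nabla F_h$ pointwise. By Taylor's formula and \eqref{eq:log},
\[
|\delta_uF_{h_n}(x)|\le K\|u\|^2\one_{\|u\|\le1}+K(1+2\log\|u\|)\one_{\|u\|>1}.
\]
This bound is $\tnu$-integrable, since \eqref{eq:flow} gives $\int\log^+\|u\|\,\tnu(du)=\nu(\|u\|>1)$. One can thus pass to the limit in $\A F_{h_n}(x)=h_n(x)-\E\,h_n(X)$.
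\end{rem}

\section{Stability in the Stable Poincar\'e Inequality}\label{sec:poinc}
Let $\alpha\in(1,2)$, and let $Z_\alpha$, with law $\mu_\alpha$ and L\'evy measure $\nu_\alpha$, have characteristic function $e^\Psi$, where
\[
\Psi(\xi)=-\frac{\|\xi\|^\alpha}{2}=\int_{\R^d}\big(e^{i\langle\xi;u\rangle}-1-i\langle\xi;u\rangle\big)\nu_\alpha(du).
\]
Let $\psi(x)=e^{-\|x\|^2}$ and $g_{R,j}(x)=x_j\psi(x/R)$. For a probability measure $\mu$, set
\[
\mathcal E_\mu(f,g)=\int\!\!\int\big(f(x+u)-f(x)\big)\big(g(x+u)-g(x)\big)\,\nu_\alpha(du)\,\mu(dx),
\]
and let $d_{W_1}(\mu,\mu_\alpha)=\sup_{h\in\mathcal H_1}|\int h\,d\mu-\int h\,d\mu_\alpha|$. Theorem 5.3 of \cite{AH3} bounds this distance by a constant, depending on $\alpha$ and $d$, times $|U-1|$, where $U$ is a Poincar\'e constant of $\mu$ satisfying a Weyl-type condition. Its proof uses Stein's method and the potential operator of a closed form (see \cite{A23} for a version with a nonzero Weyl defect). In fact, the variational argument which \cite[Corollary 5.2]{AH3} uses for $U=1$, in the spirit of \cite{CL87}, applies to every $U$ and determines $\mu$.

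\begin{prop}\label{prop:stab}
Let $\mu$ be a centered probability measure with finite first moment, and let $U>0$. Assume that $\operatorname{Var}_\mu(f)\le U\mathcal E_\mu(f,f)$ for all $f\in\mathcal S(\R^d)$ and that, for $1\le j\le d$,
\[
\lim_{R\to+\infty}\big(U\mathcal E_\mu(g_{R,j},g_{R,j})-\operatorname{Var}_\mu(g_{R,j})\big)=0.
\]
Then $\mu$ is the law of $U^{1/\alpha}Z_\alpha$, and $d_{W_1}(\mu,\mu_\alpha)\le|U-1|\,\E\|Z_\alpha\|$.
\end{prop}

\begin{proof}
The form $Q=U\mathcal E_\mu-\operatorname{Cov}_\mu$ is nonnegative on $\mathcal S(\R^d)$, and $Q(g_{R,j},g_{R,j})\to0$. By the Cauchy--Schwarz inequality, $Q(g_{R,j},f)\to0$ for all $f\in\mathcal S(\R^d)$. The functions $g_{R,j}$ are uniformly Lipschitz, are bounded by $\|x\|$ and converge to $x_j$, while $\int\|u\|(1\wedge\|u\|)\nu_\alpha(du)<+\infty$. So, by dominated convergence,
\[
\int xf(x)\,\mu(dx)=U\int\!\!\int\big(f(x+u)-f(x)\big)\,u\,\nu_\alpha(du)\,\mu(dx).
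\]
Apply this to the real and imaginary parts of $e^{i\langle\xi;x\rangle}\psi(x/n)$, which are uniformly bounded and uniformly Lipschitz, and let $n\to+\infty$. The characteristic function $\chi$ of $\mu$ then satisfies $\nabla\chi=U\chi\nabla\Psi$, whence $\chi=e^{U\Psi}$. Finally, $d_{W_1}(\mu,\mu_\alpha)\le|U^{1/\alpha}-1|\,\E\|Z_\alpha\|$, and $|U^{1/\alpha}-1|\le|U-1|$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.3]{AH3}, the Poincar\'e inequality is assumed for the centered functions in the domain of the closure of $\mathcal E_\mu$. As $R\to+\infty$, $\psi(\cdot/R)\to1$ in $L^2(\mu)$ and $\mathcal E_\mu(\psi(\cdot/R),\psi(\cdot/R))=O(R^{-\alpha})$, so the constants belong to this domain and have zero energy. The hypotheses of that theorem therefore imply those of Proposition \ref{prop:stab}.
\end{rem}

\end{document}
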